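# Non-monotonic flow is the rule in the TASEP with cars searching for parking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anfray and Nicolas introduced a variant of the Totally Asymmetric Simple Exclusion Process (TASEP) in which slow cars look for a parking spot, park once, and then drive off at normal speed. Their simulations showed that, for some parameters, the steady-state current is non-monotonic in the injection rate.

We prove that saturation is the only way to avoid this behavior. On a long road, the current can be non-decreasing only if it equals the exit capacity at every injection rate above the cruising speed $p_S$. With a free exit, the current is therefore non-monotonic for all parking rates if $p_S<1/3$, and for every $p_S<1$ if cars stay parked long enough. Re-entrant transitions follow in the same ranges.

The proof combines two facts. The current at infinite injection rate equals the current at injection rate $p_S$, and the current is analytic throughout the low-density phase.

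## I. Introduction

The open TASEP is the simplest stochastic model of a one-way street. Its current never decreases with the injection rate, and its low-density (LD), high-density (HD) and maximum-current (MC) phases are known exactly [2–4]. The extremal-current principle extends this picture heuristically to other driven lattice gases [5, 6]. Re-entrant transitions have been reported with next-nearest-neighbor interactions [7] and with limited resources [8].

Less is known rigorously when the entrance is more complex than a reservoir. Grosskinsky introduced boundary mechanisms of finite range [9], and Sonigo proved a law of large numbers for the current in the attractive case [10].

The searching-for-parking (SFP) model of Anfray and Nicolas [1] has an entrance zone of unbounded range and is not attractive. Using simulations, mean-field theory and exact diagonalization, they found non-monotonic currents and re-entrant transitions in part of the parameter space. They explained these by *cramming*: heavy injection keeps parked cars from pulling out. On an open road they saw the effect only for unrealistically short stops, and they needed a ring geometry to obtain it for realistic ones.

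Here we prove non-monotonicity for the full model and show that it does not need short stops. We turn the cramming argument of [1] into an exact identity, and we show that this identity is incompatible with a monotonic, unsaturated current.

Section II defines the model and Sec. III states the results. Section IV sets up the tools and Sec. V contains the proofs. Three elementary estimates are deferred to the appendices.

## II. Model

Each road site $1,\dots,L$ is vacant or holds a slow car $S$ or a fast car $F$. Next to it is a spot, which is vacant or holds a parked car $P$. The following moves occur when the target is vacant:

- an $S$ car enters site 1 at rate $\alpha$ (written $\alpha_S$ in [1]);
- $S$ and $F$ cars hop forward at rates $p_S$ and $1$, and both leave site $L$ at rate $\beta$;
- an $S$ car pulls into the adjacent spot at rate $q_S$ and becomes $P$;
- a $P$ car pulls out at rate $q_F$ and becomes $F$.

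We assume $0<p_S\le1$, $0<q_S\le\infty$ and $0<\alpha,\beta,q_F<\infty$. If $q_S=\infty$, an $S$ car next to a vacant spot parks at once. As in [1], $\alpha=\infty$ means that site 1 is refilled instantly.

The empty configuration can be reached from any other, so the steady state is unique. Its current is $J_L(\alpha)$.

We also use the half-line $L=\infty$. Let $N_t$ count the injections up to time $t$, and let $M_\alpha(t)$ be the supremum of $\mathbb E N_t$ over all initial configurations of the half-line. This function is subadditive in $t$. Define the *entrance capacity* and the *exit capacity* by

$$
\Phi(\alpha)=\lim_{t\to\infty}\frac{M_\alpha(t)}t=\inf_{t>0}\frac{M_\alpha(t)}t,
\qquad
\Psi(\beta)=\rho(1-\rho),\quad \rho=\max\{\tfrac12,1-\beta\}.
$$

We identify phases by what limits the current: LD if $\Phi<\Psi$, HD if $\Phi>\Psi$, and MC if $\Phi=\Psi=1/4$.

## III. Main results in brief

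### A. The current on a long road

**Theorem 1.** *For all rates, the following hold.*

*(a) $J_L(\infty)=J_{L-1}(p_S)$ for every $L\ge2$. Moreover, $\limsup_{\alpha\to\infty}\Phi(\alpha)\le\Phi(p_S)$.*

*(b) The limit $J(\alpha)=\lim_{L\to\infty}J_L(\alpha)$ exists and equals $\min\{\Phi(\alpha),\Psi(\beta)\}$. The function $\Phi$ is continuous, and $0<\Phi\le1/4$.*

*(c) $\Phi$ is real-analytic on the set $\{\alpha:\Phi(\alpha)<1/4\}$.*

Part (b) justifies the picture behind the two-block decomposition of [1].

### B. Non-monotonic current and re-entrant transitions

**Theorem 2.** *(a) If $\Phi(p_S)<\Psi(\beta)$, there are rates $p_S\le\alpha_1<\alpha_2<\infty$ with $J(\alpha_1)>J(\alpha_2)$. Hence either $J$ is non-monotonic, or $J(\alpha)=\Psi(\beta)$ for all $\alpha\ge p_S$.*

*(b) If $\Phi(p_S)<1/4$, then for an open interval of exit rates the system visits LD, HD and LD again, in this order, as $\alpha$ increases.*

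By Theorem 1, the hypothesis of (a) says exactly that the current at infinite injection rate lies below the exit capacity.

### C. Explicit ranges of parameters

**Corollary.** *The inequality $\Phi(p_S)<1/4$ holds in each of the following cases:*

1. *$p_S<1/3$, with $q_S$ and $q_F$ arbitrary;*
2. *$\min\{q_S,q_F\}<(1-p_S)^2/(24p_S)$;*
3. *$p_S<1/2$ and $q_F>4p_S(1-p_S)/(1-2p_S)^2$.*

*In each case the current is non-monotonic for all $\beta\ge1/2$, and there is an LD–HD–LD re-entrance for an interval of $\beta<1/2$.*

Case 2 contains the values $p_S=0.7$, $q_F=10^{-3}$, which [1] regards as close to realistic and treats on a ring. With the time unit of 0.6 s used there, it covers every mean parking time above two minutes at that cruising speed.

## IV. Methods

### A. Clocks and heights

Bond $x$ joins sites $x$ and $x+1$ and carries a Poisson clock of rate 1, or of rate $\beta$ if $x=L$. Each ring of an inner bond is marked with probability $p_S$, and $S$ cars use only the marked rings. Injections, pull-ins and pull-outs have their own clocks.

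We use the following notation.

- $X_t$ is the configuration, $T_k$ is the time of the $k$-th injection, $T_0=0$, and $\tau_k=T_k-T_{k-1}$.
- $n(x)$ is the number of cars, parked or not, on sites $1,\dots,x$. The *height* is $h(x,t)=N_t-n_t(x)$.
- Cars of type $S$ or $P$ are *active*. A configuration with no active car is *clean*.
- $R$ is the position of the rightmost active car (0 if there is none), and $R_k^*$ is its maximum over $[T_k,T_{k+1})$.
- The *size* of a configuration is $\|X\|=\max\{R,\ \sup_x(n(x)-\rho x)\}$.

Constants $C,c>0$ may depend on the rates, locally uniformly in $\alpha$, and on the parameters $\varphi,\lambda,\theta$ introduced below. They never depend on $L$ or on the initial configuration. A variable attached to a stopping time is *light* if, given the history up to that time, it exceeds $k$ with probability at most $Ce^{-ck}$.

For $x\ge1$, the height $h(x)$ changes only when bond $x$ rings. If $x>R$, it follows the TASEP rule

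$$
h(x)\leftarrow\min\{h(x-1),\,h(x+1)+1\},\tag{1}
$$

with the second entry dropped at $x=L$.

We add independent rate-1 clocks on the bonds $x\le0$, so that (1) defines an ordinary TASEP on $(-\infty,L]$. Let $H(y,r;x,t)$ be its height when started at time $r$ from the profile $(y-x)^+$. Rule (1) commutes with minima. Hence every TASEP height $g$ satisfies Seppäläinen's envelope formula [11],

$$
g(x,t)=\min_y\,[\,g(y,r)+H(y,r;x,t)\,].\tag{2}
$$

If all sites $x\le0$ are filled at time $r$, the minimum can be restricted to $y\ge0$.

### B. Extent of the parking zone

In a jam a car can stay active for a very long time, so we count its lifetime in injections.

For an active car on site $y$, put $u=3y-n(y-1)$, so that $y<u\le3y$. Let $D$ be the number of hops it will still make as an $S$ car. Let $O$ be the number of cars that will enter its site while it is parked, an injection counting as an entry into site 1.

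Each injection adds a car behind it, and it loses a car behind it only through an entry into its site. So if it is still active after $k$ more injections, its new value $u'$ satisfies

$$
u'\le u+3D+O-k.\tag{3}
$$

**Lemma 1.** *The variables $D$ and $O$ are light. For finite $L$ and small $\theta>0$, the sum $W=\sum_{\rm active}e^{2\theta u}$ satisfies*

$$
\mathbb E\,W(X_{T_k})+\mathbb E\,e^{2\theta R_k^*}\le Ce^{-2\theta k}\,W(X_0)+C.\tag{4}
$$

*On the half-line, $R(0)<\infty$ implies $R(t)=o(t)$ almost surely.*

*Proof.* Consider an $S$ car on site $x\le L-2$, and wait until road site $x+1$ is vacant. If the spot at $x+1$ is taken, it is freed before bond $x$ rings with probability $q_F/(1+q_F)$. No other car can take this spot while ours is on road site $x$. On arrival, our car parks before bond $x+1$ rings with probability $q_S/(1+q_S)$. From any state, it therefore has a fixed positive chance of not reaching $x+2$ as an $S$ car. So $D$ has a geometric tail.

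Every entry into the site of a parked car is preceded by a vacancy. During this vacancy the car pulls out first with probability at least $q_F/(q_F+\max\{1,\alpha\})$. So $O$ also has a geometric tail.

To get (4), exponentiate (3) and sum over the initial active cars and the injected ones. The latter start with $u=3$ and contribute a geometric series. The last claim follows from the Borel–Cantelli lemma, because $N_t$ is bounded by a Poisson process. ∎

### C. Inflow and outflow near the entrance

**Lemma 2.** *Let $\varphi>\Phi(\alpha_0)$. For $\alpha$ near $\alpha_0$ and all large $L\le\infty$, the variable*

$$
A(r)=\sup_{t\ge r}\,[\,N_t-N_r-\varphi(t-r)\,]
$$

*is light. In particular, $J_L(\alpha)\le\varphi$ for large finite $L$.*

*Proof.* Choose $t_0$ and $\varphi'<\varphi$ with $M_{\alpha_0}(t_0)<\varphi't_0$. The exit cannot affect site 1 before $t_0$ unless all inner bonds ring, which is unlikely for large $L$. A small change of $\alpha$ is also unlikely to alter the clocks on $[0,t_0]$. Since $N_{t_0}$ is bounded by a Poisson variable, we get $\mathbb EN_{t_0}\le\varphi't_0$ from every initial state.

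For a small $c$, it follows that $\exp[c(N_{jt_0}-\varphi jt_0)]$ is a supermartingale in $j$. Its maximal inequality gives the claim. ∎

The next estimate concerns the ordinary TASEP only. It is proved in Appendix A.

**Lemma 3.** *Let $0<\lambda<\Psi(\beta)$. There is $\delta\in(0,\rho)$ such that, for all $L\le\infty$ and $0\le y\le L$, the variable*

$$
Z(y,r)=\sup_{t\ge r,\ 0\le x\le L}\big[\lambda(t-r)+\delta|x-y|-\rho(x-y)-H(y,r;x,t)\big]
$$

*is light.*

**Lemma 4.** *For finite $L$, the quantity $n_t(x)-\rho x$ is at most the largest of the following terms:*

$$
\begin{aligned}
&n_0(y)-\rho y+N_t-\lambda t+Z(y,0)-\delta|x-y|, &&0\le y\le L;\\
&N_t-m-\lambda(t-T_{m+1})+2R_m^*+Z(0,T_{m+1})-\delta x, &&0\le m<N_t;\\
&2R^*_{N_t}-\delta x.
\end{aligned}\tag{5}
$$

*Proof.* Let $G(x,t)$ be the minimum of the functions

$$
-n_0(y)+H(y,0;x,t)\quad(0\le y\le L),\qquad m-2R_m^*+H(0,T_{m+1}\wedge t;x,t)\quad(0\le m\le N_t).
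$$

We show by induction over the rings that $h\ge G$ on $[0,L]$. This holds at time 0.

With $m=N_t$, any $x\le R_m^*$ satisfies $h(x,t)\ge m-2x\ge G(x,t)$. This covers $x=0$ and the rings of bonds $x\le R$.

At a ring of a bond $x>R$, the height $h$ follows (1). Each function $f$ in the minimum always satisfies $f(x)\le\min\{f(x-1),f(x+1)+1\}$, so the inequality is preserved. At all other times $G(x)$ does not increase, for $x\ge1$.

Now write $n_t(x)=N_t-h(x,t)$ and insert the definition of $Z$. ∎

### D. Shielding the entrance from cars downstream

A *leader* is a height function $g$ driven by the same bond clocks as the system. It is either a TASEP height, in which case we set $R^g=0$, or the height of another SFP system, whose rightmost active car is at $R^g$. In both cases $g$ is non-decreasing in time and $g(x)\ge g(0)-2x$.

**Lemma 5.** *Let two SFP systems $X$ and $Y$ use the same clocks from time $s$ on. Suppose that at time $s$ they are clean, have the same $N$, and satisfy $h^X=\min\{h^Y,g\}$ on $[0,L]$. Then they have the same $N$ and $R$ up to and including the first time $t\ge s$ at which the condition*

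$$
g(0,t)\ge N_t+2\max\{R(t),R^g(t)\}+2\tag{6}
$$

*fails.*

*Proof.* We show by induction over the rings that $h^X=\min\{h^Y,g\}$ and that $X$ and $Y$ have the same active cars. On the half-line, infinitely many bonds stay silent in any bounded time interval, so the induction can be done on finite segments.

Put $\hat R=\max\{R,R^g\}$. By (6), we have $g(x)\ge N\ge h^Y(x)$ for $x\le\hat R+1$. The two configurations therefore coincide on these sites.

An injection, a parking move or a ring of a bond $x\le\hat R$ then has the same outcome in both systems. The height it affects stays below $g$, unless it is an injection that makes (6) fail. At a bond $x>\hat R$, all three heights follow (1), which commutes with minima. ∎

We will create the initial condition by a *head start*. Let $X$ be clean and receive no injection. Let the leader start from the same cars and the same heights, with further cars arriving behind them. Fast cars are neither overtaken nor influenced by cars behind them. Hence $h^X=\min\{0,g\}$ at all times, and the lemma applies with $Y$ empty when injections resume.

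### E. Two elementary comparisons

These are proved in Appendices B and C.

**Lemma 6.** *(a) Suppose $R\le w$ and $n(x)\le x-w-2$ for some $x\le L$. With a probability bounded below in terms of $x$, the system is clean at time 1 and the injection clock has not rung.*

*(b) If $L<\infty$ and $\|X_0\|\le w$, then $\mathbb E\,T_1^2\le C(1+w)^4$.*

**Lemma 7.** *Consider a family of cars in a window of $\ell$ consecutive sites, with at most one on each site. Suppose they enter, hop and leave only at the rings of $\ell+1$ given clocks, and may also be created or removed inside the window. Then their number of entries exceeds that of the open TASEP with the same clocks and initial state by at most the number of removals.*

We use Lemma 7 with two known results on the open TASEP of $\ell$ sites [3, 4]. With all rates equal to 1, its current is $(\ell+2)/(4\ell+2)$. With one boundary rate equal to $b$ and all other rates equal to 1, its current tends to $\Psi(b)$ as $\ell\to\infty$.

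## V. Derivation of the model properties

### A. Infinite injection rate: proof of Theorem 1(a)

If $\alpha=\infty$, road site 1 is never vacant, so a car parked next to it never leaves. After a transient, that spot is full and site 1 always holds an $S$ car. Site 2 then receives $S$ cars at rate $p_S$ whenever it is vacant. Sites $2,\dots,L$ thus form an SFP system with injection rate $p_S$, and $J_L(\infty)=J_{L-1}(p_S)$.

Now take $\alpha$ finite, on the half-line, and fix $t$. The count $N_t$ is at most 2 plus the number of crossings of bond 1. The mean time during which site 1 is vacant is therefore $\mathbb EN_t/\alpha\le(t+2)/\alpha$.

With probability $1-O(1/\alpha)$, neither bond 1 nor the first pull-out clock rings during that time. On this event, once a possible initial $F$ car has left site 1, the sites $2,3,\dots$ evolve as an SFP system fed by the marked rings of bond 1. The complementary event contributes $o(1)$ to $\mathbb EN_t$, by the Cauchy–Schwarz inequality. Hence

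$$
\limsup_{\alpha\to\infty}M_\alpha(t)\le M_{p_S}(t)+3.
$$

Use $\Phi(\alpha)\le M_\alpha(t)/t$ and let $t\to\infty$. ∎

### B. The limiting current: proof of Theorem 1(b)

*Upper bounds.* Lemma 2 gives $\limsup J_L\le\Phi$. Apply Lemma 7 to the road cars on the last $\ell$ sites. The removals are pull-ins, whose mean rate is at most $Ce^{-c(L-\ell)}$ by Lemma 1. Letting $L\to\infty$ and then $\ell\to\infty$ gives $\limsup J_L\le\Psi$. The same argument for a distant window of the half-line gives $\Phi\le1/4$.

*A remark on stationary states.* For a stationary half-line process, the ergodic theorem gives a long-run injection rate $\Lambda$, which is the same towards the past and the future. Past and future are independent given $X_0$, so $\Lambda$ is almost surely a function of $X_0$.

Suppose that $X_0$ has $R<\infty$ and infinitely many vacant road sites. By Lemma 6(a) and the Markov property, there is then a *clean* configuration, with no larger values of $n(x)$, from which the long-run rate is almost surely the same.

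The lower bound takes three steps. We may assume $\Phi>0$.

**Step 1. From the empty half-line, $\limsup N_t/t\ge\Phi$ almost surely.**

Take initial states that nearly attain $M_\alpha(t)$, average their laws over $[0,t]$, and pass to a weak limit as $t\to\infty$. This gives a stationary state with mean current $\Phi$. Since $\Lambda\le\Phi$ by Lemma 2, this state has $\Lambda=\Phi$ almost surely.

It also has $R<\infty$. Indeed, put $t_y=5y/\Phi$. Almost surely, for all large $y$, at least $4y$ cars are injected during $(-t_y,0]$. An active car on site $y$ at time 0 is then of one of two kinds:

- it was injected during that interval, and has $D\ge y-1$;
- it is one of at most $2y$ cars on sites $1,\dots,y$ at time $-t_y$, and has $3D+O>y$ by (3).

Both events have probability at most $Cye^{-cy}$, so the Borel–Cantelli lemma applies. There are also infinitely many vacant road sites, since otherwise $N_t$ would stay bounded. By the remark, some clean configuration $\xi$ has $N_t/t\to\Phi$ almost surely.

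Let the leader $g$ be the SFP system started from $\xi$. Let $X$ start from $\xi$ but ignore the injection clock during $[0,s]$, and let $Y$ be empty at time $s$.

Suppose the claim is false. Since $R(t)=o(t)$, there are $\varphi<\Phi$ and $C_0$ such that the event

$$
N^Y_t+2R^Y(t)+2\le\varphi(t-s)+C_0\quad\text{for all }t\ge s
$$

has a positive probability, independent of $s$. On the other hand, the probability that $g(0,t)-2R^g(t)\ge\varphi t+C_0$ for all $t\ge s$ tends to 1 as $s\to\infty$.

For large $s$, condition (6) therefore holds forever with positive probability, and then $\limsup N^X_t/t\le\varphi$. But $X$ is the process from $\xi$ conditioned on an event of positive probability, so its rate is $\Phi$. This is a contradiction.

**Step 2. A deficit of current produces a slow state with no jam.**

Suppose that $J_L\to j<\min\{\Phi,\Psi\}$ along a subsequence. Choose $j<\varphi<\lambda<\min\{\Phi,\Psi\}$. Consider the stationary finite system, with injections labeled so that $T_0\le0<T_1$.

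Let $\mathbb E^0$ denote the Palm expectation, that is, the steady state seen from an injection [12]. Stationarity and (4) give $\mathbb E^0W\le C$. Hence $\Xi_m=2R_m^*+Z(0,T_{m+1})$ has an exponential moment under $\mathbb E^0$ that is bounded uniformly in $L$.

Place a mass $1+(\Xi_m-K)^+$ at each time $T_{m+1}$. For a large fixed $K$ and large $L$, the mean mass per unit time is at most some $\varphi_0<\varphi$. By the maximal ergodic theorem, the event

$$
\mathcal E=\{\text{the mass in }[-t,0]\text{ is at most }\varphi t\text{ for all }t>0\}
$$

has probability at least $1-\varphi_0/\varphi$.

Apply Lemma 4 from time $T_{-k}$ to time 0 and let $k\to\infty$. The terms in the first line of (5) tend to $-\infty$ in probability, because $J_L<\lambda$. On $\mathcal E$, those in the second line are at most $K$. So $\|X_0\|\le K+2R_0^*$ on $\mathcal E$.

We next rule out large values of $R_0^*$. Let $\Theta_r$ be the time spent at size at most $K+2r$ between two successive injections. Lemma 6(b) gives $\mathbb E^0\Theta_r^2\le C(K+r)^4$. By Palm inversion and the Cauchy–Schwarz inequality,

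$$
\mathbb P\big(R_0^*=r,\ \|X_0\|\le K+2r\big)=J_L\,\mathbb E^0\big[\Theta_r\mathbf 1_{R_0^*=r}\big]\le C(K+r)^2e^{-cr}.
$$

This is summable in $r$. So for some $K'$, the event

$$
\{\|X_0\|\le K',\ \ N_0-N_{-t}\le\varphi t\text{ for all }t\in\mathbb N\}
$$

has a probability bounded below uniformly in $L$.

Along a further subsequence, the stationary processes converge locally to a stationary half-line process. The event above is closed in the product topology, so it keeps a positive probability in the limit. By the remark, there is a clean configuration $\xi$ with $n(x)\le\rho x+K'$ for all $x$, from which $\lim N_t/t\le\varphi$ almost surely.

**Step 3. Truncation.**

Start $X$ from $\xi$, and start $Y$ from $\xi$ with all cars beyond site $\ell$ deleted. Take the TASEP leader

$$
g(x,t)=\min_{y\ge\ell}\,[-n_0(y)+H(y,0;x,t)],
$$

where $n_0$ refers to $\xi$. Then $h^X=\min\{h^Y,g\}$ at time 0, and

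$$
g(0,t)\ge\lambda t-K'-\sup_{y\ge\ell}\,[Z(y,0)-\delta y].
$$

By Lemma 3, the supremum tends to $-\infty$ almost surely as $\ell\to\infty$. Moreover, $N^X_t+2R^X(t)-\lambda t$ is almost surely bounded above. For large $\ell$, condition (6) thus holds forever with positive probability, and then $\lim N^Y_t/t\le\varphi$.

Any finite clean configuration can be reached from the empty one: inject the cars one at a time, and let each park, pull out and drive to its place. So from the empty half-line, $\lim N_t/t\le\varphi<\Phi$ with positive probability. This contradicts Step 1 and proves $J_L\to\min\{\Phi,\Psi\}$.

The argument is unchanged if the injection rate depends on $L$ and converges to $\alpha$. Taking $\beta=1$, this shows that $\Phi$ is continuous. Its positivity is obtained in the next subsection. ∎

### C. Analyticity: proof of Theorem 1(c)

Take $\beta=1$, so that $\rho=1/2$ and $J_L\to\Phi$. Fix $\Phi(\alpha_0)<\varphi<\lambda<1/4$ and put $\gamma=\lambda/\varphi-1>0$. Throughout, $\alpha$ is near $\alpha_0$ and $L$ is large and finite.

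We first show that the entrance forgets its initial state exponentially fast. The scheme of drift and repeated coupling attempts is standard [13].

**Step 1. Drift.**

Define

$$
V=\sum_{x=0}^Le^{\theta(n(x)-\rho x)},\qquad U=V+W,
$$

so that $\|X\|\le\theta^{-1}\log U$. For $j\le k$, the definition of $A$ gives

$$
(k-j)-\lambda(T_k-T_j)\le-\gamma(k-j)+(1+\gamma)A(T_j).
$$

Insert this in (5) at $t=T_k$, exponentiate, and sum over all terms and over $x$. The variable $R_m^*$ is known at time $T_{m+1}$, whereas $A(T_{m+1})$ and $Z(0,T_{m+1})$ are light. For small $\theta$ we obtain

$$
\mathbb EV(X_{T_k})\le Ce^{-\theta\gamma k}V(X_0)+C\sum_{m=0}^ke^{-\theta\gamma(k-m)}\,\mathbb Ee^{2\theta R_m^*}.
$$

Together with (4), this yields

$$
\mathbb EU(X_{T_k})\le Ce^{-ck}U(X_0)+C.\tag{7}
$$

In particular, $\mathbb E^0U\le C$.

Run two independent copies $X,X'$ and compare them after equal numbers of injections. Write $\bar U=U+U'$. By (7), there are $k_0$ and $K$ such that $k_0$ injections at least halve the mean of $\bar U$ whenever $\bar U>K$. By the supermartingale property and Jensen's inequality, the number $\nu$ of injections needed to reach $\bar U\le K$ satisfies

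$$
\mathbb Ee^{c\nu}\le\bar U_0^{1/2},\tag{8}
$$

where $\bar U_0$ is the starting value.

**Step 2. A coupling attempt.**

Start both copies at time 0 with $\bar U\le K$. Use independent clocks until time 1 and common clocks afterwards. Let $\mathcal E_s$ be the event that both copies are clean at time 1 and that no injection clock rings before time $s>1$. By Lemma 6(a), its probability is bounded below for fixed $s$.

On $\mathcal E_s$, let $g$ be the TASEP height started at time 1 from $X_1$, with all sites $x\le0$ filled and $g(0,1)=0$. By (2),

$$
g(0,t)\ge\lambda(t-1)-\Gamma,\qquad\Gamma=\max_y\,[n_1(y)-\rho y+Z(y,1)].
$$

Since $V$ cannot increase without injections, $\mathbb E[e^{\theta\Gamma}\mid\mathcal E_s]\le CK$. Define $g'$ and $\Gamma'$ from $X'$ in the same way. Let $Y$ be empty at time $s$. By Lemma 5, both copies have the same injection times as $Y$ as long as (6) holds for both leaders.

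The attempt *fails* as soon as $\mathcal E_s$ is ruled out or (6) is violated for one of the leaders. Let $m$ be the number of injections strictly before the failure. A violation of (6) implies

$$
\lambda(s-1)+\gamma m<\max\{\Gamma,\Gamma'\}+(1+\gamma)A(s)+2R_m^*+5,
$$

where $A$ and $R_m^*$ refer to $Y$. By Lemmas 1 and 2, this has conditional probability at most $Ce^{-c(s+m)}$.

Fix $s$ so large that these bounds sum over $m$ to at most $1/2$. Then, for some $\kappa>0$,

$$
\mathbb P(\text{no failure})\ge\kappa,\qquad\mathbb P(\text{failure at }m)\le Ce^{-cm}.\tag{9}
$$

**Step 3. Repeating the attempt.**

After a failure at $m$, run each copy with independent clocks up to its $(m+1)$-th injection. Continue until $\bar U\le K$, and try again. Each copy remains an SFP process under this construction.

Let $Q$ be the number of injections in one failed cycle. By (7), (8), (9) and the Cauchy–Schwarz inequality, for a small $c_1$,

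$$
\mathbb E[e^{c_1Q};\text{failure}]\le\sum_me^{c_1(m+1)}\,\mathbb P(\text{failure at }m)^{1/2}\,(\mathbb E\bar U_{m+1})^{1/2}\le C.
$$

Here $\bar U_{m+1}$ is the value after $m+1$ injections in each copy. Hölder's inequality and (9) then give a smaller $c_2>0$ with $\mathbb E[e^{c_2Q};\text{failure}]\le1-\kappa/2$. Summing over the number of failed cycles, we get

$$
\mathbb P(\tau_k\ne\tau_k')\le Ce^{-ck}\,\mathbb E\bar U_0.
$$

Start $X$ empty and start $X'$ in the Palm steady state, so that $\mathbb E\tau_k'=1/J_L$. Lemma 6(b) and (7) bound the second moments of $\tau_k$ and $\tau'_k$ uniformly. With $f_k(\alpha)=\mathbb E\tau_k$, we conclude that

$$
|f_k(\alpha)-1/J_L(\alpha)|\le Ce^{-ck}.\tag{10}
$$

**Step 4. Complex injection rates.**

The last step follows Bernstein's principle that exponentially good approximation forces analyticity.

Let $I_k$ be the total time during which site 1 is vacant before $T_k$. At injection rate $\alpha_0$, it is a sum of $k$ independent exponential variables of rate $\alpha_0$. Changing the rate of the injection clock gives

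$$
f_k(z)=\mathbb E_{\alpha_0}\big[\tau_k\,(z/\alpha_0)^k\,e^{-(z-\alpha_0)I_k}\big].
$$

By the Cauchy–Schwarz inequality, this formula defines a holomorphic function with $|f_k|\le e^{Ck}$ on the disk $|z-\alpha_0|\le\alpha_0/4$. By (10), $|f_{k+1}-f_k|\le Ce^{-ck}$ on a fixed real segment around $\alpha_0$.

Let $\omega(z)$ be the harmonic measure of this segment in the disk. The two-constants theorem [14] gives

$$
\log|f_{k+1}(z)-f_k(z)|\le C+k\,[-c\,\omega(z)+C(1-\omega(z))].
$$

Since $\omega(z)\to1$ as $z\to\alpha_0$, the bracket is below $-c/2$ on a smaller disk that does not depend on $L$.

On that disk, $1/J_L=\lim_kf_k$ is therefore holomorphic and bounded uniformly in $L$. In particular, $\Phi(\alpha_0)>0$. By Vitali's theorem, the limit $1/\Phi$ is holomorphic there, so $\Phi$ is analytic near $\alpha_0$. ∎

### D. Non-monotonicity and re-entrance: proof of Theorem 2

(a) Suppose that $\Phi(p_S)<\Psi(\beta)$ and that $J$ is non-decreasing on $[p_S,\infty)$. Theorem 1 gives

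$$
\limsup_{\alpha\to\infty}J(\alpha)\le\Phi(p_S)=J(p_S).
$$

So $J$ is constant on $[p_S,\infty)$. Its value is below $\Psi$, so $\Phi$ is constant there too.

By analyticity, $\Phi$ is constant on the whole component of $\{\Phi<1/4\}$ that contains $p_S$. By continuity, this component has no positive left endpoint. Hence $\Phi$ is a positive constant on $(0,\infty)$, which contradicts $\Phi(\alpha)\le\alpha$. This proves the first claim.

Since $J>0$ and $J(0^+)=0$, the current also increases somewhere, so it is non-monotonic. The only remaining case is $J(p_S)=\Psi$, and then a monotonic $J$ equals $\Psi$ on $[p_S,\infty)$.

(b) Part (a) with $\beta=1$ gives $\alpha_1<\alpha_2$ with $\Phi(\alpha_2)<\Phi(\alpha_1)\le1/4$. Choose any $\beta<1/2$ with

$$
\Phi(\alpha_2)<\beta(1-\beta)<\Phi(\alpha_1).
$$

The system is then in LD for small $\alpha$, in HD at $\alpha_1$, and in LD at $\alpha_2$. ∎

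### E. Explicit bounds: proof of the Corollary

Take $\alpha=p_S$ and $\beta=1$. We bound $J_L$ and then let $L\to\infty$.

*Case 1.* Let $\rho_1$ be the probability that road site 1 is occupied. Then $J_L=p_S(1-\rho_1)$ and $J_L\le\rho_1$. Hence $\Phi(p_S)\le p_S/(1+p_S)$.

*Case 2.* Put $q=\min\{q_S,q_F\}$. Apply Lemma 7 to the $S$ cars on the first $\ell$ sites, whose clocks all have rate $p_S$. On each site the mean pull-in rate equals the mean pull-out rate, so it is at most $q$. With $m=2\ell+1$, this gives

$$
\Phi(p_S)\le p_S\frac{\ell+2}{4\ell+2}+q\ell=\frac{p_S}4+\frac{3p_S}{4m}+\frac{q(m-1)}2 .
$$

The bound holds trivially for $\ell=0$ as well. Choosing an odd $m\ge1$ within distance 1 of $\sqrt{3p_S/(2q)}$ yields

$$
\Phi(p_S)\le\frac{p_S}4+\sqrt{\frac{3p_Sq}2}.
$$

*Case 3.* On the first $\ell$ sites, take the family made of the road cars and of those parked cars whose site has not been entered since they parked. A parked car is removed when another car enters its site, and is created again when it pulls out.

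Each car is removed at most once, with probability at most $1/(1+q_F)$. Lemma 7 with $\ell\to\infty$ gives $\Phi(p_S)\le p_S(1-p_S)+\Phi(p_S)/(1+q_F)$, that is,

$$
\Phi(p_S)\le(1+1/q_F)\,p_S(1-p_S).
$$

Each of the three bounds is below $1/4$ under the corresponding hypothesis. ∎

## VI. Discussion and Conclusion

Complete cramming turns the first site into a reservoir of rate $p_S$, so the current at $\alpha=\infty$ returns to the value it had at $\alpha=p_S$. A monotonic current would have to stay constant between these two rates, which analyticity forbids below saturation. Non-monotonicity thus occurs for short and long stops alike.

The results agree with the limits studied in [1]. For $q_F=\infty$ the first spot is never blocked and the identity does not apply, consistently with the monotonic current reported there. The bounds in Cases 2 and 3 tend to $p_S/4$ and $p_S(1-p_S)$ for small and large $q_F$, which are the values found in [1] at large $\alpha$.

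Several questions remain open.

- The proof gives no lower bound on the size of the drop in current. For long stops it may be very small, which would explain why it was not seen numerically.
- We have not proved the existence of the MC island observed in [1]. If $\Phi$ reaches $1/4$ somewhere while $\Phi(p_S)<1/4$, Theorem 1 gives an LD–MC–LD re-entrance for $\beta\ge1/2$.
- For $p_S=1$, the simulations of [1] suggest that $\Phi(1)<1/4$ when stops are long. If so, Theorem 2 makes the current non-monotonic even though cruising cars are not slower.
- Parallel update and the ring geometry are not treated here.

## Appendix A: Proof of Lemma 3

Take $r=0$. Run the TASEP on $(-\infty,L]$ from the Bernoulli product measure of density $\rho$, with the exit clock thinned to rate $1-\rho\le\beta$. This process is stationary [2]. Its height $g$, normalized by $g(y,0)=0$, starts below $H(y,0;\cdot,\cdot)$ and stays below it.

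Tag the last hole at or to the left of $y$ at time 0. Its motion depends only on the sites to its left. By the tagged-particle theorem [15, Cor. VIII.4.9], it moves left as a Poisson process of rate $\rho$.

The number of holes to its right and at most at $y$, at time $t$, is $g(y,t)$. Poisson and binomial tail bounds therefore give $g(y,t)\ge(\Psi-\varepsilon)t$, except with probability $Ce^{-ct}$. Also, $g(x,t)-g(y,t)$ is plus or minus a binomial variable and has mean $-\rho(x-y)$.

Put $G=H(y,0;x,t)+\rho(x-y)$ and $B=2/(1-\rho)$. For any $\lambda'<\Psi$ we obtain

$$
\mathbb P(G<\lambda't)\le Ce^{-ct}\qquad\text{whenever }|x-y|\le B(t+1).
$$

Since $H\ge(y-x)^+$, we always have $G\ge(1-\rho)|x-y|$. Choose $\delta\le(1-\rho)/2$ with $\lambda+\delta B<\Psi$.

If $|x-y|\ge Bt$, the bracket defining $Z$ is non-positive. Otherwise it exceeds $k$ only if $G<(\lambda+\delta B)t-k$, which forces $t>k$. As $G$ is non-decreasing in $t$, a union bound over $\lfloor t\rfloor$ and $x$ gives $\mathbb P(Z>k)\le Ce^{-ck}$. ∎

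## Appendix B: Proof of Lemma 6

(a) Handle the cars on sites $1,\dots,x$ from front to back, taking a road car before the car parked beside it.

- An $F$ car drives to the last free road site among $1,\dots,x$.
- A $P$ car pulls out and does the same.
- An $S$ car first parks, after one hop if its spot is taken, and is then treated as a $P$ car.

The cars already handled lie beyond site $w+2$, so every move is possible. The number of moves is bounded in terms of $x$. The event that exactly these rings occur during $[0,1]$, among the clocks of the first $x$ sites and the injection clock, has a probability bounded below in terms of $x$.

(b) Before $T_1$, the numbers $n(x)$ cannot increase. The leftmost vacant road site $v$, with $v=L+1$ if there is none, therefore satisfies $v\le1+w/(1-\rho)$.

Count the injection as a step from $v=1$ to $v=0$. Then $v$ decreases at rate at least $\min\{\alpha,\beta,p_S\}$. It increases only through a pull-out, and there are at most $2w$ of these. So $T_1$ is stochastically bounded by a sum of at most $C(1+w)^2$ independent exponential variables of that rate. ∎

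## Appendix C: Proof of Lemma 7

For $0\le x\le\ell$, let $k(x)$ be the number of entries minus the number of cars of the family on the first $x$ sites of the window. Define $k'$ in the same way for the TASEP.

Exclusion gives $k(x)\le\min\{k(x-1),k(x+1)+1\}$ at all times, with the missing entry dropped at each end. Just after clock $x$ rings, $k'$ satisfies this relation with equality. So a ring cannot increase $\max_x(k-k')$.

A creation only lowers $k$, and a removal raises it by at most 1. Taking $x=0$ proves the lemma. ∎

## References

[1] V. Anfray and A. Nicolas, *Non-monotonic flow variations in a TASEP-based traffic model featuring cars searching for parking*, arXiv:2309.12698 (2023).

[2] T. M. Liggett, Trans. Amer. Math. Soc. **213**, 237 (1975).

[3] B. Derrida, E. Domany and D. Mukamel, J. Stat. Phys. **69**, 667 (1992).

[4] B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, J. Phys. A **26**, 1493 (1993).

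[5] J. Krug, Phys. Rev. Lett. **67**, 1882 (1991).

[6] V. Popkov and G. M. Schütz, Europhys. Lett. **48**, 257 (1999).

[7] T. Antal and G. M. Schütz, Phys. Rev. E **62**, 83 (2000).

[8] C. A. Brackley, L. Ciandrini and M. C. Romano, J. Stat. Mech. P03002 (2012).

[9] S. Grosskinsky, PhD thesis, Technische Universität München (2004), Chap. 3.

[10] N. Sonigo, *Semi-infinite TASEP with a complex boundary mechanism*, arXiv:0901.1364 (2009).

[11] T. Seppäläinen, Ann. Probab. **27**, 361 (1999).

[12] F. Baccelli and P. Brémaud, *Elements of Queueing Theory* (Springer, 2003).

[13] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).

[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3.

[15] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
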